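\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title{Predicting the time of the ultimate minimum:\\ one-sided jumps and an integral test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a strong Markov process with no negative jumps whose ultimate minimum satisfies $\PP_x(I_\infty\le i)=L(x)/L(i)$ for an increasing bijection $L:(0,\infty)\to(-\infty,0)$, and let $\theta$ be the time of this minimum. With no further hypothesis, we solve the problem of minimizing $\EE(|\theta-\tau|-\theta)$ over stopping times $\tau$ with finite mean. The value is determined by the extremal solution to a differential equation, and an explicit integral test decides whether it is finite. For a regular diffusion the test reads
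\[
\sum_j \frac{L(x_j)}{L(x_{j+N})}<\infty\quad\text{for some }N,
\]
where $x_j$ is the level at which the speed measure of $[x,1]$ reaches $j$. A finite value is attained exactly when the first crossing time of the extremal boundary has finite mean, and this can fail. If in natural scale the speed measure is $dy/(y(\log\log y)^\beta)$ near infinity, then the value is finite if and only if $\beta\ge1$, and it is attained if and only if $\beta>2$. The results extend the theorem of Glover, Hulley and Peskir on diffusions with an entrance boundary and the theorems of Baurdoux, Kyprianou and Ott on self-similar processes.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60G40, 60J25; secondary 60J60, 60G18, 34A34.

\noindent\textit{Key words and phrases.} Optimal prediction, ultimate minimum, one-sided jumps, speed measure, maximality principle, integral test, golden ratio.

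\section{Introduction}

A process that drifts to infinity has a last record low, but an observer cannot recognize the time $\theta$ of this record when it occurs. Glover, Hulley and Peskir \cite{GHP} asked which stopping time $\tau$ minimizes $\EE(|\theta-\tau|-\theta)$. For the three-dimensional Bessel process they found that one should stop when the relative rise above the running minimum equals the golden ratio. Their main theorem treats stochastic differential equations with continuous coefficients for which zero is an entrance boundary. It identifies the optimal boundary as the minimal solution to a differential equation, provided that this solution exists.

The aim of this paper is to solve the problem without assumptions on coefficients, boundary behaviour, scaling or moments, and to allow killing and jumps away from the minimum. We assume only that the law of the ultimate minimum is nondegenerate in the sense of \eqref{H} below. Theorem~\ref{main} gives the value and the optimal rule. Theorem~\ref{test} gives a necessary and sufficient condition for the value to be finite, which can be checked without solving any equation. Proposition~\ref{three} shows that the most direct extension of the theorem in \cite{GHP} is false: the extremal solution may exist, and give the correct finite value, although no stopping time is optimal.

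The closest later work is by Baurdoux, Kyprianou and Ott \cite{BKO}, who treat positive self-similar Markov processes with one-sided jumps under conditions on the Laplace exponent. Their method uses scaling to reduce the problem to one dimension, as in the study of L\'evy processes by Baurdoux and van Schaik \cite{BS}. We show that the condition in \cite{BKO} for the maximum is necessary and that the conditions for the minimum can be dropped. Selecting an extremal solution is the maximality principle of Peskir \cite{Pe}; see also \cite{DSS,Ob}. The form of Theorem~\ref{main}, including the role of integrability, is modelled on \cite{Pe} and \cite{GHP}. The principle was applied to spectrally negative L\'evy processes in \cite{KO}, and an example in \cite{RZ} shows that it cannot be taken for granted. Scale functions for general Markov processes with one-sided jumps were constructed by excursion theory in \cite{No}. We need only an elementary version, which we derive directly. We know of no earlier solution for this class of processes, and of no earlier finiteness test even for general diffusions.

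Two devices make this generality possible. We measure the position of the boundary by the speed measure, which makes the boundary Lipschitz however irregular the process is. We then exhibit a quantity that decreases along every solution, and both directions of the test follow from it. Jumps towards the minimum are not treated, so the results of \cite{BS} for two-sided jumps are not contained in ours. Also, our criterion for attainment, unlike the one for finiteness, involves the boundary itself.

\section{Optimal prediction problem}

1. Let $X$ be a process in $(0,\infty]$ with c\`adl\`ag paths and no negative jumps, which is strong Markov with respect to the usual augmentation $(\mathcal F_t)$ of its natural filtration. The state $\infty$ is absorbing, and killing is regarded as a jump to $\infty$. Put $I_t=\inf_{r\le t}X_r$ and $\theta=\inf\{t\ge0\mid I_t=I_\infty\}$. Our only assumption is that
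\begin{equation}\label{H}
\PP_x(I_\infty\le i)=\frac{L(x)}{L(i)}\qquad(0<i\le x<\infty)
\end{equation}
for an increasing bijection $L:(0,\infty)\to(-\infty,0)$. The ratio form is automatic from the strong Markov property at first passage times. Thus \eqref{H} says that the law of $I_\infty$ is continuous with support $[0,x]$, and that $I_\infty\to\infty$ in probability as $x\to\infty$. The problem is to find
\begin{equation}\label{pred}
\inf_\tau\EE_x(|\theta-\tau|-\theta),
\end{equation}
where the infimum is over stopping times with finite mean.

\medskip
2. We pass to the natural scale $Z=-L(X)$, with $Z=0$ when $X=\infty$, and from now on $\PP_z$ refers to $Z_0=z$. The process $Z$ has no positive jumps, its running maximum $S$ is continuous, and $\theta$ is the time of its ultimate maximum. Set
\[
T_b=\inf\{t\ge0\mid Z_t\ge b\},\qquad D_y=\inf\{t\ge0\mid Z_t\le y\}.
\]
For $z\le b$ we have $\PP_z(T_b<\infty)=z/b$, and $Z_{T_b}=b$ when $T_b<\infty$. Hence $Z_{t\wedge T_b}=b\,\PP_z(T_b<\infty\mid\mathcal F_t)$ is a bounded martingale, which tends to $0$ on $\{T_b=\infty\}$. Since $S_\infty<\infty$, it follows that $Z$ is a nonnegative local martingale with $Z_t\to0$. In particular $\theta<\infty$, and $D_y<\infty$ for $y>0$. The following reduction is the one used in \cite{GHP}.

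\begin{lemma}\label{red}
For every stopping time $\tau$ with finite mean,
\[
\EE_z(|\theta-\tau|-\theta)=\EE_z\int_0^\tau\Bigl(1-\frac{2Z_t}{S_t}\Bigr)dt .
\]
\end{lemma}

\begin{proof}
We have $|\theta-\tau|-\theta=\int_0^\tau(1-2\cdot\one_{\{\theta>t\}})\,dt$ and $\PP_z(\theta>t\mid\mathcal F_t)=\PP_z(S_\infty>S_t\mid\mathcal F_t)=Z_t/S_t$. Now apply Fubini's theorem.
\end{proof}

3. We next define a scale function and a speed measure. Put
\begin{equation}
k(z,y)=\EE_zZ_{D_y},\qquad W(z,y)=z-k(z,y),
\end{equation}
with $k(z,0)=0$. Then $W(z,y)=0$ for $z\le y$. For a diffusion, $k(z,y)=z\wedge y$ and $W(z,y)=(z-y)^+$. For $E\subset(0,\infty)$ let $G(z,E)=\EE_z\int_0^\infty\one_E(Z_t)\,dt$.

\begin{lemma}\label{scale}
\textup{(i)} We have $(z-y)^+\le W(z,y)\le z$, and $W$ is nonincreasing in $y$. For $y<z\le b$,
\begin{equation}\label{ratio}
\frac{z-y}{b-y}\le\frac{W(z,y)}{W(b,y)}\le\frac zb .
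\end{equation}
Thus $W(z,y)/z$ is nondecreasing in $z$, and $W(\cdot,y)$ is left-continuous everywhere and continuous except possibly at $y$.

\textup{(ii)} There is a Radon measure $m$ on $(0,\infty)$, with full support, such that
\begin{equation}\label{green}
G(z,dy)=k(z,y)\,m(dy).
\end{equation}

\textup{(iii)} If $m(\{y\})>0$, then $W(\cdot,y)$ is also continuous at $y$.
\end{lemma}

\begin{proof}
(i) The first assertions hold because $Z$ is a nonnegative supermartingale and $Z_{D_y}\le y$. For $0<y<z\le b$ put $p=\PP_z(T_b<D_y)$ and $e=\EE_z[Z_{D_y};D_y<T_b]$. Optional sampling gives $z=e+pb$, and the strong Markov property gives $k(z,y)=e+p\,k(b,y)$. Hence $W(z,y)=pW(b,y)$. Since $0\le e\le y(1-p)$, we obtain \eqref{ratio}. The case $y=0$ is trivial.

(ii) Let $K=[\varepsilon,\varepsilon']\subset(0,\infty)$. The total time $\Lambda$ spent in $K$ is finite, because $Z_t\to0$. By the strong Markov property at $T_z$, there is $t$ such that
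\[
\PP_z(\Lambda>t)\le(\varepsilon'/\varepsilon)\,\PP_\varepsilon(\Lambda>t)\le1/2\qquad\text{for all }z\in K.
\]
By right-continuity, the process is in $K$ when its occupation time of $K$ first exceeds a given value. Hence $\PP_\varepsilon(\Lambda>nt)\le2^{-n}$ and $G(\varepsilon,K)<\infty$.

For $\varepsilon\le z$ we have $G(\varepsilon,E)\ge(\varepsilon/z)G(z,E)$, with equality if $E\subset[z,\infty)$. So the formula $m(E)=G(\varepsilon,E)/\varepsilon$ for $\varepsilon\le\inf E$ defines a Radon measure, and $G(z,E)\le z\,m(E)$ for all $z$ and $E$. Right-continuity of the paths then shows that $m$ charges every open interval.

Now let $E\subset[y,y']$. The first visit to $y$ is the first passage up to $y$ after $D_y$, so it takes place with probability $k(z,y)/y$. Moreover, no time is spent in $E$ before $D_{y'}$. Therefore
\[
k(z,y)\,m(E)=\frac{k(z,y)}{y}\,G(y,E)\le G(z,E)=\EE_zG(Z_{D_{y'}},E)\le k(z,y')\,m(E).
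\]
Taking $y=y'$ gives \eqref{green} on the atoms of $m$. For the diffuse part, use fine partitions and the fact that the monotone function $k(z,\cdot)$ has only countably many discontinuities.

(iii) Under $\PP_y$ the time $T_{y+}=\inf\{t\ge0\mid Z_t>y\}$ is finite almost surely, and $Z_{T_{y+}}=y$. The process exceeds $y$ immediately after this time, so the strong Markov property forces $\PP_y(T_{y+}=0)=1$. By \eqref{green} and dominated convergence,
\[
\frac yb\,W(b,y)\,m(\{y\})=G(y,\{y\})-\frac yb\,G(b,\{y\})=\EE_y\int_0^{T_b}\one_{\{Z_t=y\}}\,dt\to0\qquad(b\downarrow y).\qedhere
\]
\end{proof}

4. Put $M(z)=m((1,z])$ for $z\ge1$ and $M(z)=-m((z,1])$ for $z<1$. Define
\begin{equation}
y_u=\inf\{z>0\mid M(z)\ge u\}\in[0,\infty]\qquad(u\in\R).
\end{equation}
The map $u\mapsto y_u$ is continuous and nondecreasing, and for $z>0$ we have $y_u\le z$ if and only if $u\le M(z)$. On $\{0<y_u<\infty\}$ it carries Lebesgue measure to $m$. If $M(0+)$ is finite, the half-line on which $y_u=0$ accounts for the time spent after absorption. Integrands containing $W(z,y_u)$ are understood to vanish when $y_u\ge z$.

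\begin{lemma}\label{dynkin}
Let $\phi$ be a bounded Borel function vanishing outside a bounded subinterval of $(-\infty,M(b)]$, and put $\Psi(z)=\int\phi(u)W(z,y_u)\,du$. For $y>0$ let $\bar\phi(y)$ be the average of $\phi$ over the point or interval $\{u\mid y_u=y\}$, and let $\bar\phi(0)=0$. Then for $z\le b$ and finite stopping times $\sigma\le\tau\le T_b$,
\[
\EE_z[\Psi(Z_\tau)-\Psi(Z_\sigma)]=\EE_z\int_\sigma^\tau\bar\phi(Z_t)\,dt .
\]
\end{lemma}

\begin{proof}
By \eqref{green}, $\Psi(z)=z\int\phi\,du-\int\bar\phi(y)\,G(z,dy)$, and $\int|\bar\phi(y)|\,G(z,dy)\le z\int|\phi|\,du$. Apply optional sampling to the first term and the strong Markov property to the second.
\end{proof}

In particular, let $h\ge0$ be locally bounded and vanish on $[0,z]$. For $\phi(u)=h(y_u)\one_{\{u\le M(b)\}}$ we have $\Psi\ge0$ and $\Psi(z)=0$. So for every finite stopping time $\tau$,
\begin{equation}\label{occ}
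\EE_z\int_0^{\tau\wedge T_b}h(Z_t)\,dt\ge\PP_z(T_b\le\tau)\int h(y)W(b,y)\,m(dy).
\end{equation}

\section{Optimal stopping problem}

For $0<z\le s$ let $\PP_{s,z}$ be the law under which $Z_0=z$ and $S_t=s\vee\sup_{r\le t}Z_r$. Consider
\begin{equation}\label{V}
V(s,z)=\inf_\tau\EE_{s,z}\int_0^\tau\Bigl(1-\frac{2Z_t}{S_t}\Bigr)dt,
\end{equation}
where the infimum is over stopping times with finite mean. By Lemma~\ref{red}, problem \eqref{pred} is the case $s=z=-L(x)$.

For $y_u<s/2$ define
\begin{gather}
A(s,u)=\Bigl(1-\frac{2y_u}{s}\Bigr)W(s,y_u),\qquad
B(s,u)=\frac2{s^2}\int_u^\infty y_vW(s,y_v)\,dv,\\
\Phi(s,u,z)=\int_u^\infty\Bigl(1-\frac{2y_v}{s}\Bigr)W(z,y_v)\,dv .
\end{gather}
Both $A$ and $B$ are strictly positive. We call a locally absolutely continuous function $a$ on $(0,\infty)$, or on $(0,b]$, an \emph{admissible solution} if its \emph{boundary} $g(s)=y_{a(s)}$ satisfies $g(s)<s/2$ for all $s$, and
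\begin{equation}\label{ode}
a'(s)=\frac{B(s,a(s))}{A(s,a(s))}\qquad\text{for almost every }s.
\end{equation}
Such a function is strictly increasing, and we denote its inverse by $\rho$.

\begin{theorem}\label{main}
Assume \eqref{H}.

\textup{(i)} If there is no admissible solution on $(0,\infty)$, then $V\equiv-\infty$.

\textup{(ii)} Otherwise there is a maximal admissible solution $a_*$ on $(0,\infty)$, and for $0<z\le s$,
\begin{equation}\label{value}
V(s,z)=-\Phi(s,a_*(s),z)>-\infty .
\end{equation}

\textup{(iii)} In case \textup{(ii)} let $g_*$ be the boundary of $a_*$, and put
\begin{equation}
\tau_*=\inf\{t\ge0\mid Z_t\le g_*(S_t)\}.
\end{equation}
The infimum in \eqref{V} is attained if and only if $\EE_{s,z}\tau_*<\infty$. In that case $\tau_*$ is the smallest optimal stopping time.

\textup{(iv)} If $m((1,\infty))<\infty$, then $a_*$ exists and $\EE_{s,z}\tau_*<\infty$ for all $0<z\le s$.
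\end{theorem}

\begin{proof}
We use the following consequences of Lemma~\ref{scale}(i). On $\{u\mid y_u<s/2\}$ the function $\Phi(s,\cdot,z)$ is continuous and nonincreasing, and it is strictly decreasing if $z=s$. It tends to $\infty$ as $u\to-\infty$ if $z>0$. It vanishes if $z\le y_u$, and it is strictly positive if $y_u<z\le s/2$.

For an admissible solution $a$ we write $F(s,z)=\Phi(s,a(s),z)$ and $\tau_a=\inf\{t\ge0\mid Z_t\le g(S_t)\}$. We also put $\sigma=\inf\{t\ge0\mid Z_t\le S_t/2\}$. By \eqref{green}, the times $\sigma\wedge T_b$ and $\tau_a\wedge T_b$ have finite mean, the latter because $m((g(s),b])\le M(b)-a(s)$. In particular $\sigma$ is finite, and so is $\tau_a$ when $a$ is defined on $(0,\infty)$.

\medskip
1. \emph{The basic inequality.} Let $a$ be admissible on $(0,b]$, let $z\le s<b$, and let $\tau\le T_b$ have finite mean. We claim that
\begin{equation}\label{basic}
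F(s,z)\ge\EE_{s,z}\Bigl[\int_0^\tau\Bigl(\frac{2Z_t}{S_t}-1\Bigr)dt+F(S_\tau,Z_\tau)\Bigr],
\quad\text{with equality if }\tau\le\tau_a.
\end{equation}

Since $a$ is increasing and absolutely continuous, $F(\cdot,z)$ is an indefinite integral of
\[
F_1(r,z)=\frac2{r^2}\int_{a(r)}^\infty y_uW(z,y_u)\,du-a'(r)\Bigl(1-\frac{2g(r)}r\Bigr)W(z,g(r)).
\]
We have $|F_1(r,z)|\le C(1+a'(r))$ for $r\in[s,b]$ and $z\le b$. Equation \eqref{ode} says that $F_1(r,r)=0$ almost everywhere.

Take a partition $s=s_0<\dots<s_n=b$. Put $\tau_0=0$ and $\tau_j=\tau\wedge T_{s_j}$ for $j\ge1$. Let $\hat S_t$ be the smallest $s_j$ with $j\ge1$ and $t\le T_{s_j}$. Then $\hat S_t-S_t$ lies between $0$ and the mesh, and
\begin{align*}
F(\hat S_\tau,Z_\tau)-F(s_1,z)={}&\sum_{j=0}^{n-1}\bigl[F(s_{j+1},Z_{\tau_{j+1}})-F(s_{j+1},Z_{\tau_j})\bigr]\\
&+\sum_{j=1}^{n-1}\one_{\{T_{s_j}<\tau\}}\int_{s_j}^{s_{j+1}}F_1(r,s_j)\,dr .
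\end{align*}
The second sum is bounded in absolute value by $\sum_j\int_{s_j}^{s_{j+1}}|F_1(r,s_j)|\,dr$. This tends to $0$ with the mesh, by the left-continuity of $W(\cdot,y)$ and dominated convergence. By Lemma~\ref{dynkin}, the first sum has expectation
\[
\EE_{s,z}\int_0^\tau(1-2Z_t/\hat S_t)\,\chi_t\,dt,
\]
where $0\le\chi_t\le1$, and $\chi_t=1$ when $Z_t>g(\hat S_t)$. As $g(r)<r/2$, replacing $\chi_t$ by $1$ can only increase this expectation. Letting the mesh tend to $0$ gives the inequality. If $t<\tau_a$, then $\chi_t=1$ for all sufficiently fine partitions, because $g$ is continuous. This gives the equality.

\medskip
2. \emph{Solutions with a terminal condition.} Fix $b>0$. At the right end of the half-line $\{u\mid y_u<b/2\}$, the integral defining $\Phi(b,u,b)$ is negative. So this half-line contains a unique $u_b$ with $\Phi(b,u_b,b)=0$. We solve the equation for the inverse function,
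\begin{equation}\label{inv}
\rho'(u)=A(\rho(u),u)/B(\rho(u),u),\qquad\rho(u_b)=b,
\end{equation}
backwards in the open set $\Omega=\{(u,s)\mid s>2y_u\}$.

By parts (i) and (iii) of Lemma~\ref{scale}, $B$ is continuous and positive on $\{s>y_u\}$. Thus $A/B$ is measurable in $u$, continuous in $s$, and locally bounded away from $0$ and $\infty$ on $\Omega$. Under these conditions Carath\'eodory's theorem \cite[Chapter 2]{CL} provides an absolutely continuous solution, which can be continued until it leaves every compact subset of $\Omega$. Let $(u_-,u_b]$ be its interval of existence. It is strictly increasing there, and we claim that $r_0=\rho(u_-+)$ equals $0$.

Suppose that $r_0>0$. If $u_-$ is finite, then $r_0=2y_{u_-}$. Near $u_-$ we then have $\rho'\le C(\rho-2y_u)\le C(\rho-r_0)$, so Gronwall's inequality makes $\rho$ constant there, which is impossible. If $u_-=-\infty$, then $y_u\to0$ as $u\to u_-$, so $A$ stays bounded away from $0$, while $B\le2(M(b)-u)$. Thus $\rho'$ is not integrable at $-\infty$, which is again impossible.

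Hence $\rho$ is a locally bi-Lipschitz map onto $(0,b]$, and its inverse $a_b$ is an admissible solution. We write $g_b$ and $F_b$ for the associated functions. By construction $F_b(b,b)=0$.

\medskip
3. \emph{The truncated problem.} For $s<b$ let $V_b(s,z)$ be the infimum in \eqref{V} over $\tau\le T_b$. We have $F_b(s,z)\ge0$ for $z\le s/2$. Applying \eqref{basic} with $\tau=\sigma\wedge T_b$ shows that $F_b(s,z)>0$ for $s/2<z\le s$. Now \eqref{basic} with general $\tau$ gives $-V_b\le F_b$, and equality holds for $\tau=\tau_{a_b}\wedge T_b$. Therefore
\begin{equation}\label{Vb}
V_b(s,z)=-\Phi(s,a_b(s),z).
\end{equation}

\medskip
4. \emph{Passage to the limit.} By dominated convergence, $V_b\downarrow V$ as $b\uparrow\infty$. By \eqref{Vb} with $z=s$, the value $a_b(s)$ decreases to a limit $a_*(s)\in[-\infty,\infty)$.

Fix $0<s_1<s_2<b_0$. For $b\ge b_0$ we have $a_b\le a_{b_0}$ on $[s_1,s_2]$, so $A(s,a_b(s))$ and $B(s,a_b(s))$ are bounded away from $0$ there, uniformly in $b$. Since $A\le s$ and $B\le2(M(s)-u)$, there are constants $\delta,C>0$ independent of $b$ such that
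\[
\delta\le a_b'(s)\le C\bigl(M(s_2)-a_b(s)\bigr)\qquad\text{almost everywhere on }[s_1,s_2].
\]
By Gronwall's inequality, either $a_*\equiv-\infty$, or $a_*$ is finite and locally bi-Lipschitz. In the first case $V\equiv-\infty$. In the second case \eqref{value} holds, and the inverses $\rho_b$ converge to the inverse of $a_*$. Equation \eqref{ode} for $a_b$ is equivalent to
\[
\int_{a_b(s_1)}^{a_b(s_2)}A(\rho_b(u),u)\,du=\int_{s_1}^{s_2}B(r,a_b(r))\,dr\qquad\text{for all }s_1<s_2\le b.
\]
This identity passes to the limit by dominated convergence, so $a_*$ is admissible. This proves (i).

\medskip
5. \emph{Maximality.} Let $a$ be any admissible solution on $(0,\infty)$. We first show that $F(s,z)\ge0$ for all $z\le s$. Take $b\ge2s$ and $h(y)=(2y/b-1)^+$. Then
\[
F(b,b)\ge-\int h(y)W(b,y)\,m(dy).
\]
Before $\sigma\wedge T_b$ we have $2Z_t/S_t-1\ge h(Z_t)$, and $F(S_\sigma,Z_\sigma)\ge0$. So \eqref{basic} and \eqref{occ} give
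\[
F(s,z)\ge\EE_{s,z}\int_0^{\sigma\wedge T_b}h(Z_t)\,dt-\PP_{s,z}(T_b\le\sigma)\int h(y)W(b,y)\,m(dy)\ge0 .
\]
Now \eqref{basic} gives $-V_b\le F$ for every $b$, and hence $-V\le F<\infty$. Thus the second case of Step~4 occurs, and $\Phi(s,a_*(s),s)\le\Phi(s,a(s),s)$. It follows that $a\le a_*$, which proves (ii).

\medskip
6. \emph{Attainment.} Let $a=a_*$, so that $F=-V$. By Step~3 and the properties of $\Phi$, we have $F(s,z)>0$ exactly when $z>g_*(s)$. Let $\tau$ have finite mean. Applying \eqref{basic} to $\tau\wedge T_b$ and using Fatou's lemma, we obtain the inequality in \eqref{basic} for $\tau$ itself. If $\tau$ is optimal, this forces $F(S_\tau,Z_\tau)=0$. Hence $\tau\ge\tau_*$ and $\EE_{s,z}\tau_*<\infty$.

Conversely, suppose that $\EE_{s,z}\tau_*<\infty$. By the equality in \eqref{basic} for $\tau_*\wedge T_b$, the time $\tau_*$ is optimal provided that
\begin{equation}\label{trans}
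\PP_{s,z}(T_b\le\tau_*)\,F(b,b)\to0\qquad(b\to\infty).
\end{equation}
The integrand in \eqref{V} is at least $-1$, and it is negative only when $Z_t>s/2$. So in all cases
\begin{equation}\label{crude}
-V(s,z)\le z\,m((s/2,\infty)).
\end{equation}
If $M(\infty)<\infty$, then \eqref{trans} follows from \eqref{crude} and $\PP_{s,z}(T_b<\infty)=z/b$.

If $M(\infty)=\infty$, then $a_*(s)\to\infty$. Indeed, if $a_*\le u_0$ with $u_0\ge0$, then \eqref{ode} gives $a_*'(s)\ge s^{-2}\int_{u_0}^\infty y_u\one_{\{2y_u\le s\}}\,du$. The integral of the right-hand side over $s$ is $\int_{u_0}^\infty\frac12\,du=\infty$, a contradiction. Thus $g_*(b)\to\infty$. Since $F(b,b)\le\int_{[g_*(b),b]}W(b,y)\,m(dy)$, inequality \eqref{occ} bounds the expression in \eqref{trans}, for large $b$, by
\[
\EE_{s,z}\int_0^{\tau_*}\one_{\{Z_t\ge g_*(b)\}}\,dt .
\]
This tends to $0$ by dominated convergence, which proves (iii).

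Finally, if $M(\infty)<\infty$, then $V$ is finite by \eqref{crude}, and $\EE_{s,z}\tau_*\le z(M(\infty)-a_*(s))<\infty$. This proves (iv).
\end{proof}

Whether or not an optimal time exists, Steps 3 and 4 show that the times $\tau_{a_b}\wedge T_b$ form a minimizing family as $b\to\infty$.

\section{The integral test}

In this section we determine when the value is finite. Put $q(r,y)=k(r,y)/r$ and $q(\infty,y)=0$. By Lemma~\ref{scale}, $q$ is nonincreasing in $r$, and $q(r,y)\le1\wedge(y/r)$. Define
\begin{equation}
c(y)=1-2y\int_y^\infty\frac{q(r,y)}{r^2}\,dr=2y\int_y^\infty\EE_r[\,y-Z_{D_y}]\,\frac{dr}{r^3}\in[0,1].
\end{equation}
This is a weighted mean of the undershoot at the level $y$, and it vanishes for diffusions.

\begin{theorem}\label{test}
Assume \eqref{H}. The value $V$ is finite if and only if
\begin{equation}\label{T}
\int_0^{M(\infty)}\bigl[c(y_u)+q(y_{u+N},y_u)\bigr]\,du<\infty\qquad\text{for some }N>0.
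\end{equation}
\end{theorem}

\begin{proof}
1. \emph{Two auxiliary functions.} Write $\omega(r,y)=W(r,y)/r=1-q(r,y)$. For $0<y<s$ put
\[
J(y,s)=2y\int_y^s\frac{\omega(r,y)}{r^2}\,dr,\qquad
\Gamma(y,s)=J(y,s)-\Bigl(1-\frac{2y}s\Bigr)\omega(s,y).
\]
Set $J=\Gamma=0$ for $y\ge s$, and set $J(0,s)=1$ and $\Gamma(0,s)=0$. Since $\omega(\cdot,y)$ is nondecreasing and $\omega(r,y)\ge1-y/r$, we have for $0<y<s$
\begin{equation}\label{J}
(1-y/s)^2\le J(y,s)\le2(1-y/s)\,\omega(s,y).
\end{equation}
Substituting $\omega=1-q$ in the definition of $\Gamma$ gives
\begin{equation}\label{Gam}
\Gamma(y,s)=c(y)+2y\int_s^\infty\frac{q(r,y)}{r^2}\,dr+\Bigl(1-\frac{2y}s\Bigr)q(s,y).
\end{equation}
We deduce that
\begin{equation}\label{Gb}
0\le\Gamma(y,s)\le\min\{1,\,c(y)+q(s,y)\},\qquad
\Gamma(y,s)\ge c(y)+\tfrac12q(s,y)\quad\text{if }s\ge4y.
\end{equation}
Here nonnegativity follows from the definition when $s\le2y$, and from \eqref{Gam} when $s\ge2y$. The bound $1$ follows from \eqref{J}. The other two bounds follow from \eqref{Gam} and the monotonicity of $q$. Moreover, for $2y\le s<s'$,
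\begin{equation}\label{Gm}
\Gamma(y,s')-\Gamma(y,s)\le-(1-2y/s)\bigl(\omega(s',y)-\omega(s,y)\bigr)\le0 .
\end{equation}

\medskip
2. \emph{A monotone quantity.} For an admissible solution $a$ put
\begin{equation}\label{Hw}
H(s)=\int_{a(s)}^\infty J(y_u,s)\,du,\qquad
w(s)=\frac{F(s,s)}s=H(s)-\int_{a(s)}^\infty\Gamma(y_u,s)\,du .
\end{equation}
Equation \eqref{ode}, divided by $r$, reads
\[
\Bigl(1-\frac{2g(r)}r\Bigr)\omega(r,g(r))\,a'(r)=\int_{a(r)}^\infty\partial_rJ(y_u,r)\,du .
\]
Integrate over $r\in[s,s']$. Substituting $u=a(r)$ on the left and using Fubini's theorem on the right, we get
\[
\int_{a(s)}^{a(s')}\Bigl(1-\frac{2y_u}{\rho(u)}\Bigr)\omega(\rho(u),y_u)\,du
=\int_{a(s)}^{a(s')}J(y_u,\rho(u))\,du+H(s')-H(s).
\]
That is,
\begin{equation}\label{cons}
H(s)-H(s')=\int_{a(s)}^{a(s')}\Gamma(y_u,\rho(u))\,du\ge0 .
\end{equation}
With the convention $\rho(u)\wedge s'=s'$ for $u\ge a(s')$, this is equivalent to
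\begin{equation}\label{consw}
w(s)=w(s')+\int_{a(s)}^\infty\bigl[\Gamma(y_u,\rho(u)\wedge s')-\Gamma(y_u,s)\bigr]\,du .
\end{equation}

\medskip
3. \emph{Necessity.} Suppose that $V$ is finite, and take $a=a_*$. We may assume that $M(\infty)=\infty$, since otherwise \eqref{T} is trivial. Put $K=16H(1)$. By \eqref{J} and \eqref{cons},
\[
M(3s/4)-a(s)\le16H(s)\le K\qquad(s\ge1).
\]
As $a(s)\le M(s/2)$, this also gives $M(3s/4)-M(s/2)\le K$ for $s\ge1$. Applying the last bound at $3s/2$, $9s/4$ and $27s/8$, we find that $M(2s)-a(s)\le4K$.

Let $N=4K+1$. For $u>0$ we have $\rho(u)>1$, and so $y_{u+N}>2\rho(u)>4y_u$. By \eqref{Gm} and \eqref{Gb},
\[
\Gamma(y_u,\rho(u))\ge\Gamma(y_u,y_{u+N})\ge c(y_u)+\tfrac12q(y_{u+N},y_u).
\]
By \eqref{cons}, the integral in \eqref{T} is at most $2H(1)$.

\medskip
4. \emph{Sufficiency.} Let $N>0$ and $s<b$, and take $a=a_b$. Let $s'$ be the first $r\in[s,b]$ with $M(r)-a(r)\le N$, and let $s'=b$ if there is none. The first such point exists, when there is one at all, because $M$ is right-continuous. Since $w\le M-a$ and $w(b)=0$, we have $w(s')\le N$. We bound the integrand in \eqref{consw} on three ranges.

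For $u\le M(s/2)$ it is nonpositive, by \eqref{Gm}.

For $u\ge M(s')-N$ it is at most $1$, and it vanishes for $u>M(s')$. This range contributes at most $N$.

For $M(s/2)<u<M(s')-N$ put $r=\rho(u)\wedge s'$. Then $M(r)>u+N$. This is clear if $r=s'$, and otherwise it follows from the choice of $s'$, since $a(r)=u$. Hence $r\ge y_{u+N}$, and by \eqref{Gb} the integrand is at most $c(y_u)+q(y_{u+N},y_u)$.

Adding these bounds and letting $b\to\infty$, we obtain
\begin{equation}\label{upper}
-\frac{V(s,s)}s\le2N+\int_{M(s/2)}^{M(\infty)}\bigl[c(y_u)+q(y_{u+N},y_u)\bigr]\,du .
\end{equation}
Under \eqref{T} the right-hand side is finite. By Theorem~\ref{main}, $V$ is then finite everywhere.
\end{proof}

Now let $X$ be any regular diffusion on $(0,\infty)$ with no killing, absorbed at $\infty$ if it gets there, whose scale function satisfies $L(0+)=-\infty$ and $L(\infty-)=0$. Then \eqref{H} holds. By the usual formula for the Green function \cite[Chapter VII]{RY}, $m$ is the image of the speed measure under $-L$. It may be singular or have atoms.

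\begin{corollary}\label{diff}
For such a diffusion, $V$ is finite if and only if
\begin{equation}\label{Td}
\int_0^{M(\infty)}\frac{y_u}{y_{u+N}}\,du<\infty\qquad\text{for some }N>0.
\end{equation}
If this holds and $g_*(s)<z\le s$, then an optimal stopping time exists if and only if
\begin{equation}\label{att}
\int_1^\infty\pi(y)\,m(dy)<\infty,\qquad\text{where}\quad
\pi(y)=\exp\Bigl(-\int_1^y\frac{g_*(r)\,dr}{r(r-g_*(r))}\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
Here $c=0$ and $q(r,y)=y/r$ for $r\ge y$, which gives \eqref{Td}. For $b\ge s$ we have the classical formula (see \cite{Le,AY})
\[
\PP_{s,z}(T_b<\tau_*)=\frac{z-g_*(s)}{s-g_*(s)}\exp\Bigl(-\int_s^b\frac{dr}{r-g_*(r)}\Bigr)=C\,\frac{\pi(b)}b ,
\]
where $C>0$ does not depend on $b$. It follows by multiplying the exit probabilities $(s_j-y)/(s_{j+1}-y)$, with $y$ between $g_*(s_j)$ and $g_*(s_{j+1})$, over a fine partition of $[s,b]$.

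Let $E_n=(2^ns,2^{n+1}s]$ for $n\ge0$. By \eqref{green}, the mean time spent in $E_n$ before $\tau_*$ is at most $C\pi(2^ns)m(E_n)$. By \eqref{occ} with $b=2^{n+2}s$, it is at least $\frac12C\pi(2^{n+2}s)m(E_n)$. The mean time spent in $(g_*(s),s]$ is finite, and $\pi(y)/2\le\pi(2y)\le\pi(y)$. So \eqref{att} is equivalent to $\EE_{s,z}\tau_*<\infty$.
\end{proof}

By the monotonicity of $y_u$, condition \eqref{Td} is equivalent to the convergence of $\sum_{0\le j<M(\infty)}y_j/y_{j+N}$ for some integer $N$. This is the form given in the abstract. A diffusion that drifts to $\infty$ but has $L(0+)$ finite is reflected at $0$. For such a process $\theta\le T_b$ on $\{T_b<\infty\}$, where $b=-L(0)$, so the problem is the truncated one. It is solved by \eqref{Vb}, after extending $m$ arbitrarily beyond $b$.

\section{Applications}

1. \emph{Diffusions with an entrance boundary.} For a diffusion with $m(dy)=\mu(y)\,dy$ and $g>0$, equation \eqref{ode} becomes
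\[
\Bigl(1-\frac{2g}s\Bigr)(s-g)\,\mu(g)\,g'=\frac2{s^2}\int_g^sy(s-y)\mu(y)\,dy .
\]
With $s=-L(i)$ and $g(s)=-L(f(i))$, this is the equation of \cite[Theorem 3]{GHP}, and our maximal solution is the minimal solution $f_*$ there. The entrance condition in \cite{GHP} includes $m((1,\infty))<\infty$. By Theorem~\ref{main}(iv), this alone guarantees that $a_*$ exists and that $\tau_*$ is optimal.

If $m((0,1))<\infty$, then \eqref{green} shows that $Z$ reaches $0$ in finite time. So if $X$ does not explode, then $M(0+)=-\infty$ and $g_*>0$. Thus the possibility that $f_*$ is infinite, which is allowed for in \cite{GHP}, does not occur for a nonexplosive diffusion with an entrance boundary.

\medskip
2. \emph{Self-similar processes.} Scaling reduces the differential equation to an equation for a single number.

\begin{corollary}\label{ss}
Assume \eqref{H}, and suppose that for some $\gamma\in\R$ and all $\lambda,z>0$, the process $(\lambda Z_{\lambda^{-\gamma}t})_{t\ge0}$ under $\PP_z$ has law $\PP_{\lambda z}$. If $\gamma\ge1$, then $V\equiv-\infty$. If $\gamma<1$, then $\inf\{t\ge0\mid Z_t\le\kappa S_t\}$ is optimal, where $\kappa$ is the largest root in $(0,1/2)$ of
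\begin{equation}\label{kappa}
(1-2\kappa)\,\kappa^{\gamma-1}W(1,\kappa)=2\int_\kappa^1y^{\gamma-1}W(1,y)\,dy .
\end{equation}
\end{corollary}

\begin{proof}
Scaling shows that $W$ is homogeneous of degree one, that $c$ is constant, and that $m(dy)=Cy^{\gamma-2}dy$.

Let $\gamma\ge1$, so that $M(\infty)=\infty$. If $c>0$, then \eqref{T} fails. If $c=0$, then $k(r,y)=y$ for $r>y$, so $q(y_{u+N},y_u)=y_u/y_{u+N}$. This ratio is bounded away from $0$ on $u\ge0$, and \eqref{T} fails again.

Let $\gamma<1$. Then Theorem~\ref{main}(iv) applies, and $g_*>0$ because $M(0+)=-\infty$. The set $\{V=0\}$ is invariant under scaling, so $g_*(s)=\kappa s$ for some $\kappa\in(0,1/2)$. The function $M(\kappa s)$ solves \eqref{ode} exactly when \eqref{kappa} holds, and maximality selects the largest root.
\end{proof}

For the three-dimensional Bessel process we have $Z=1/X$, $\gamma=-2$ and $W(1,y)=1-y$. Equation \eqref{kappa} reduces to $\kappa^2-3\kappa+1=0$, so $1/\kappa-1$ is the golden ratio, as found in \cite{GHP}.

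The processes in \cite{BKO} have a self-similarity index $\alpha>0$. In the problem for the maximum, $Z=X^p$, where $p$ is the positive zero of the Laplace exponent $\psi$ of the underlying L\'evy process. Then $\gamma=\alpha/p$, and the hypothesis $\psi(\alpha)<0$ of \cite{BKO} says that $\gamma<1$. Corollary~\ref{ss} shows that the value is $-\infty$ whenever this hypothesis fails. In the problem for the minimum, $Z=X^{-p}$ for some $p>0$, so $\gamma=-\alpha/p<0$. Hence a linear boundary is always optimal, and the exponential moment conditions of \cite[Section 3.2]{BKO} are not needed.

\medskip
3. \emph{A finite value that is not attained.} The last example lies just inside the critical case $\gamma=1$. It includes diffusions that solve $dZ_t=(2Z_t(\log\log Z_t)^\beta)^{1/2}dB_t$ at high levels.

\begin{proposition}\label{three}
In the setting of Corollary~\ref{diff}, suppose that $m(dy)=dy/(y(\log\log y)^\beta)$ for large $y$, where $\beta\ge0$.

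\textup{(i)} If $\beta<1$, then $V\equiv-\infty$.

\textup{(ii)} If $1\le\beta\le2$, then $V$ is finite, but no stopping time is optimal when $z>g_*(s)$. In particular, problem \eqref{pred} has no optimal stopping time.

\textup{(iii)} If $\beta>2$, then $V$ is finite and $\tau_*$ is optimal.
\end{proposition}

\begin{proof}
Put $\ell(t)=(\log t)^\beta$, so that $m(dy)=dt/\ell(t)$ for large $t=\log y$. All statements below concern large $t$.

\medskip
\emph{Finiteness.} If $y_u=e^t$ and $y_{u+N}=e^{t+d}$, then $N\ell(t)\le d\le N\ell(t+d)$. So $d\sim N\ell(t)$, and \eqref{Td} concerns the integral $\int^\infty e^{-d}\,dt/\ell(t)$. It diverges for every $N$ if $\beta<1$, converges for $N>1$ if $\beta=1$, and converges for every $N>0$ if $\beta>1$. This proves (i). From now on let $\beta\ge1$ and $a=a_*$.

\medskip
\emph{An equation for $H$.} Write $s=e^t$, $\xi=\log t$, $\kappa=g_*(s)/s=e^{-\eta}$ and $K=\ell(t)H(s)$. Recall from Step~6 of the proof of Theorem~\ref{main} that $g_*(s)\to\infty$. For diffusions, $J(y,s)=(1-y/s)^2$ and $\Gamma(y,s)=(y/s)(1-y/s)$. Hence
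\[
K=\int_0^\eta(1-e^{-v})^2\,\frac{\ell(t)}{\ell(t-v)}\,dv\ge\eta-\tfrac32 .
\]
As $H$ is bounded, $\eta=O(\ell(t))$. The ratio in the integral therefore lies between $1$ and $1+O(\eta/t)$, and
\begin{equation}\label{K}
K=\eta-\tfrac32+O(\kappa)+O(t^{-1/2}).
\end{equation}
From \eqref{cons} and \eqref{ode} we get
\[
\lambda:=-\ell(t)\frac{dH}{dt}=\frac{\kappa(1-\kappa)^2}{1-2\kappa}\,(1+\varepsilon),\qquad0\le\varepsilon=O(t^{-1/2}).
\]
In particular $\lambda\ge\kappa\ge e^{-K-3/2}$. Also,
\begin{equation}\label{dK}
\frac{dK}{d\xi}=\frac{\beta K}{\xi}-t\lambda .
\end{equation}
Choose $d_0>0$ with $e^{d_0-3/2}\ge\beta+1$. Wherever $K\le\xi-d_0$, we have $dK/d\xi\le-1$. If this happened once, it would persist and $K$ would become negative. So $\Delta:=K-\xi$ stays above $-d_0$. By \eqref{K} it follows that $\kappa=O(1/t)$, and then
\[
t\lambda=e^{-\Delta-3/2}(1+o(1)),\qquad\lambda-\frac{\kappa}{1-\kappa}=O(t^{-3/2}).
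\]
Integrating \eqref{dK} now gives
\begin{equation}\label{pi}
-\log\pi(s)=\int^t\frac{\kappa}{1-\kappa}\,dt+O(1)=\beta\int^\xi\frac K\xi\,d\xi-K+O(1).
\end{equation}

\medskip
\emph{The case $\beta=1$.} Here $K=\xi H$, and $H$ converges by \eqref{cons}. So the right-hand side of \eqref{pi} is $o(\xi)$. Thus $\pi(e^t)=t^{-o(1)}$, and the integral in \eqref{att} diverges.

\medskip
\emph{The case $\beta>1$.} Since the test holds for every $N>0$, inequality \eqref{upper} gives $w(s)\to0$. By \eqref{Hw} we have $0\le H-w\le1/\ell(t-\eta)$, so $H\to0$ as well. Equation \eqref{dK} reads
\[
\frac{d\Delta}{d\xi}=\beta-1+\frac{\beta\Delta}\xi-e^{-\Delta-3/2}(1+o(1)).
\]
Put $\Delta_0=-\frac32-\log(\beta-1)$ and fix $\epsilon>0$. If $\Delta\le\Delta_0-\epsilon$ at some sufficiently large $\xi$, then $\Delta$ decreases at least linearly from there on, contradicting $\Delta>-d_0$. If $\Delta\ge\Delta_0+\epsilon$ at some sufficiently large $\xi$, then $\Delta$ increases at least linearly from there on. In that case $-dH/d\xi=t\lambda/\xi^\beta$ decays exponentially in $\xi$. Since $H\to0$, so does $H$, contradicting $\xi^\beta H=K>\xi-d_0$. Therefore $\Delta\to\Delta_0$, and \eqref{pi} becomes
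\[
-\log\pi(s)=(\beta-1)\xi+(\beta\Delta_0+o(1))\log\xi .
\]
The integral in \eqref{att} thus has the form
\[
\int^\infty e^{(2-\beta)\xi}\,\xi^{-\beta\Delta_0-\beta+o(1)}\,d\xi .
\]
It converges for $\beta>2$ and diverges for $\beta<2$. For $\beta=2$ we have $\Delta_0=-\frac32$, so the integrand is $\xi^{1+o(1)}$ and the integral diverges. Corollary~\ref{diff} now gives (ii) and (iii).
\end{proof}

\end{document}
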